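# One-pass semi-matching below the cube-root barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized one-pass streaming algorithm for the semi-matching (load-balancing) problem with $n$ clients. For every $0\le\varepsilon\le1$ it uses $\tilde O(n^{1+\varepsilon})$ space and has approximation ratio $\tilde O(n^{7(1-\varepsilon)/22})$. In near-linear space the best previous ratio was $\tilde O(n^{1/3})$, and even for two-party communication it was $\tilde O(n^{15/46})$. For communication and for load-balancing sparsifiers we lower the exponent further, to $(1-1/e)/2<0.3161$.

## 1. Introduction

Let $G=(A,B,E)$ be a bipartite graph with $n=|A|\ge2$ *clients* and $|B|\le n^{O(1)}$ *servers*, in which every client has a neighbour. A *semi-matching* assigns each client to an adjacent server. The *load* of a server is the number of clients assigned to it, and $\mathrm{opt}(G)$ is the least possible maximum load.

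We consider three settings.

- **Streaming.** Each edge arrives once, in an arbitrary order fixed in advance. After one pass the algorithm outputs a semi-matching.
- **One-way communication.** The edges are split between Alice and Bob. Alice sends one message, and Bob outputs a semi-matching.
- **Sparsification.** An *$\alpha$-sparsifier* (a skeleton in [KR]) is a subgraph $G'$ with $\mathrm{opt}(G'[X\cup B])\le\alpha\cdot\mathrm{opt}(G[X\cup B])$ for all $X\subseteq A$. If Alice sends an $\alpha$-sparsifier of her graph, Bob obtains an $(\alpha+1)$-approximation [KR].

### Previous results

Konrad and Rosén [KR] gave a one-pass $O(n^{(1-\varepsilon)/2})$-approximation in space $\tilde O(n^{1+\varepsilon})$. They also gave $O(n^{1/3})$-sparsifiers with $2n$ edges.

Assadi, Bernstein, Langley, Lau and Wang [ABLLW] proved that $\tilde O(n)$ space or communication cannot give a ratio better than $n^{1/4-o(1)}$, even with randomization and unlimited time.

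The best known upper bounds are due to Hoppenworth, Mahabadi and Tarnawski [HMT]. They gave a one-pass $\tilde O(n^{1/3})$-approximation in space $\tilde O(n)$. They also proved that $\tilde O(n^{15/46})$-sparsifiers with $\tilde O(n)$ edges exist.

### New results

**Theorem 1.** For every $1\le D\le n$ there is a randomized one-pass algorithm that uses $O(nD\log^5 n)$ words of space and always outputs a semi-matching. With probability at least $1-n^{-2}$, its maximum load is
$$O\big((n/D)^{7/22}\log^6 n\big)\cdot\mathrm{opt}(G).$$

**Theorem 2.** Let $\kappa=(1-1/e)/2$. For every $1\le D\le n$, every graph with $n$ clients has an $8(n/D)^{\kappa}$-sparsifier with $O(n(D+\log n)\log n)$ edges. Hence there is a deterministic one-way protocol with $\tilde O(nD)$ bits and ratio $8(n/D)^\kappa+1$.

The table compares the exponents of $n$ in the approximation ratio.

| Setting | [KR] | [HMT] | This paper |
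|---|---|---|---|
| One pass, space $\tilde O(n)$ | $1/2$ | $1/3$ | $7/22\approx0.3182$ |
| One pass, space $\tilde O(n^{1+\varepsilon})$ | $(1-\varepsilon)/2$ | $1/3$ | $7(1-\varepsilon)/22$ |
| Communication or sparsifier size $\tilde O(n)$ | $1/3$ | $15/46\approx0.3261$ | $\kappa\approx0.3161$ |

Theorem 1 is a polynomial improvement for every fixed $\varepsilon<1$. Unlike the earlier streaming algorithms, ours is randomized, and one of its steps takes exponential time. Section 4 also gives a polynomial-time variant with exponent $(1-\varepsilon)/3$. We do not close the gap to $1/4$, which [HMT] conjecture to be the right exponent for sparsifiers.

### Ideas and credit

The main streaming step halves the maximum client degree. It either loses few edges of an unknown matching or stores edges that serve many of that matching's clients.

Each client receives three servers as *labels*, chosen so that few clients share any combination of labels. This extends the nested semi-matchings of [KR] and their streaming version in [HMT]. The client's later edges go to a buffer. From each buffer we keep matchings that contain many clients from every label class they touch. Buffering has been used for streaming matchings before, for example in [ABKL].

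A client set with a small stored neighbourhood meets each kept matching in few clients. This is the observation behind the dispersion lemma of [HMT]. An entropy inequality then shows that the kept matchings cover little of such a set.

The unknown matching may be spread over many buffers, which weakens this argument. But that happens only when degrees are large. We choose the labels by coordinated sampling, as in min-hashing [B], so that large degrees reduce the number of relevant labels. This gain outweighs the loss.

Theorem 2 comes from an infinite family of entropy inequalities for the matching contractors of [ABLLW].

## 2. Preliminaries

Logarithms are base 2, $H$ denotes Shannon entropy, and a word has $O(\log n)$ bits.

For an edge set $S$, a client set $X$ and an integer $\alpha\ge1$, let $\nu_\alpha(S,X)$ be the largest number of clients of $X$ that can be assigned along edges of $S$ with all loads at most $\alpha$. It is monotone in $S$ and in $X$. By the max-flow min-cut theorem,
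$$\nu_\alpha(S,X)=\min_{X'\subseteq X}\big(|X\setminus X'|+\alpha|N_S(X')|\big),\tag{1}$$
where $N_S(X')$ is the set of neighbours of $X'$ in $S$.

We use the deterministic summary of Misra and Gries [MG]. It has $k$ counters. After $N$ insertions it gives, for each key of true frequency $f$, an integer estimate $\hat f$ with
$$f-N/(k+1)\le\hat f\le f.\tag{2}$$

For maps $y_1,y_2,y_3$ and $J\subseteq\{1,2,3\}$, write $y_J=(y_j)_{j\in J}$. The next lemma uses averaging over subsets, as in Han's inequalities [H].

**Lemma 3.** Let $z,y_1,y_2,y_3$ be maps on a nonempty finite set $W$. Suppose that

- every fibre of $z$ has at most $K_0$ elements;
- every fibre of $(y_1,y_2,y_3)$ has at most $K_3$ elements;
- whenever $|J|=s\in\{1,2\}$, the map $(z,y_J)$ takes at most $N_s$ values.

Then $|W|^5\le K_0^3K_3^2N_1^4N_2$.

*Proof.* Let $\xi$ be uniform on $W$. Let $g_s$ be the average, over $|J|=s$, of
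$$H(\xi\mid z(\xi),y_J(\xi))=\log|W|-H(z(\xi),y_J(\xi)).$$
Submodularity of entropy gives $g_0-2g_1+g_2\ge0$ and $g_1-2g_2+g_3\ge0$. Three times the first inequality plus twice the second is
$$4g_1+g_2\le3g_0+2g_3.$$
By hypothesis, $g_0\le\log K_0$, $g_3\le\log K_3$, and $g_s\ge\log(|W|/N_s)$ for $s=1,2$. Substituting proves the lemma. ∎

## 3. Halving the degrees

**Lemma 4.** Let $P,D,m,\Delta\le n^{O(1)}$ be powers of two (each at least 1) with $d:=\Delta/8\ge\max(P,D)$. Let $\alpha\le n^{O(1)}$ be an integer with
$$\alpha\ge4P^3(n/D)^{7/22}.$$
There is a randomized one-pass procedure, using $O(nD)$ words, with the following properties. Given a stream with client degrees at most $\Delta$, it forwards a substream with client degrees at most $\Delta/2$ and stores a set $S$ of at most $4n$ edges. For every fixed matching $M$ in the input with $|M|\le m$ and client set $X$,
$$\mathbb E\big[\#\text{ edges of }M\text{ not forwarded}\big]\le\frac{62m}{P}+7P\cdot\mathbb E\,\nu_\alpha(S,X).\tag{3}$$

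### 3.1 The procedure

Define
$$w=\frac{2P^2m}{\alpha d},\qquad b=\frac{mD}{Pd},\qquad C_0=n,\qquad C_{s+1}=\frac{2Pd\,w^sC_s}{m}\quad(s=0,1,2).$$
These numbers need not be integers. Explicitly,
$$C_1=\frac{2Pnd}{m},\qquad C_2=\frac{8P^4nd}{\alpha m},\qquad C_3=\frac{64P^9n}{\alpha^3}.\tag{4}$$

Choose independent random sets $B_1,B_2,B_3\subseteq B$. Each contains every server with probability $P/d$, pairwise independently. Such a set is stored in $O(1)$ words, as the preimage of a fixed set under a random affine map of a large enough binary field. Also choose independent uniform indices $i_j(x)\in\{1,\dots,d\}$ for all clients $x$ and all $j\in\{1,2,3\}$.

Each client starts in stage 1 and moves through stages 1, 2 and 3 at its own pace. On entering stage $j$, client $x$ has labels $y_1(x),\dots,y_{j-1}(x)\in B$.

**Stage $j$.** If $C_j<2d$, the stage is *closed* and rejects every edge.

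Otherwise the stage keeps, for each $J\subseteq\{1,\dots,j-1\}$, its own Misra–Gries summary with $n$ counters. The *$J$-key* of an edge $xy$ is $(y_J(x),y)$. An edge $xy$ whose client is in stage $j$ is handled as follows.

1. If, for some $J$, the estimated frequency of its $J$-key is at least $C_{|J|+1}/2$, the edge is *rejected* and discarded.
2. Otherwise it is *accepted*. It is forwarded, and its keys are inserted in the summaries.
3. If it is the $i_j(x)$-th edge of $x$ accepted in this stage, it is added to $S$.

Client $x$ *completes* the stage when $d$ of its edges have been accepted in it. Let $\Lambda_j(x)$ be the list of their $d$ distinct servers. The label $y_j(x)$ is the first member of $\Lambda_j(x)$ that lies in $B_j$. It can be found without storing the list. If there is no such member, $x$ *dies* and all its later edges are discarded.

For $J\subseteq\{1,2,3\}$, a *$J$-class* is the set of all clients that receive the labels indexed by $J$ and have one given value of $y_J$. The only $\emptyset$-class is $A$.

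**The buffer.** Edges that arrive after their client has received three labels go to a buffer of capacity $nD$. Call a nonempty matching in the buffer *rich* if, for every $J$ with $|J|\in\{1,2\}$, each $J$-class contains either none of its clients or at least $b/w^{|J|}$ of them.

All clients are initially unmarked. Whenever the buffer is full, and at the end of the stream, we *flush* it:

1. While the buffer contains a rich matching whose clients are all unmarked, add that matching to $S$ and mark its clients. These clients form a *block*.
2. Empty the buffer.

Rich matchings are found by exhaustive search in $O(nD)$ words.

Each client forwards at most $3d\le\Delta/2$ edges and contributes at most four edges to $S$. The space bound is immediate. It remains to prove (3).

### 3.2 Classes are small

**Claim 5.** Every $J$-class has at most $C_{|J|}$ clients.

*Proof.* This is trivial for $J=\emptyset$. Suppose stage $j$ accepts an edge. Then none of stages $1,\dots,j$ is closed, so $C_1,\dots,C_j\ge2d$.

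Each summary receives at most $nd$ insertions, so by (2) its error is at most $d-1$. Let $I\subseteq\{1,\dots,j-1\}$. Just after the acceptance, the true frequency of the edge's $I$-key is less than
$$C_{|I|+1}/2+(d-1)+1\le C_{|I|+1}.$$

Now take $j=\max J$ and $I=J\setminus\{j\}$. All members of a given $J$-class have an edge accepted in stage $j$ with the same $I$-key, namely the edge to their label $y_j$. The claim follows. ∎

### 3.3 Most clients of $X$ use few labels

Fix $M$ and $X$, and write $\nu=\nu_\alpha(S,X)$. Let $X_j$ be the set of clients of $X$ that complete stage $j$.

Call a server *$j$-popular* if it lies in more than $\alpha d/2$ of the lists $\Lambda_j(x)$ with $x\in X_j$. There are at most $2m/\alpha$ such servers. Let $Q_j$ be the set of $j$-popular servers in $B_j$.

Call $x\in X$ *good* if it never dies and each label $y_j(x)$ that it receives lies in $Q_j$. Let $\mathcal E$ be the event that $|Q_j|\le w$ for all $j$.

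**Claim 6.** We have $\Pr[\mathcal E]\ge1-3/P$. The expected number of clients of $X$ that are not good is at most $3m/P+6P\,\mathbb E\nu$.

*Proof.* Fix $j$ and condition on $B_1,\dots,B_{j-1}$. This determines $X_j$, its lists and the $j$-popular servers. The set $B_j$ and the indices $i_j(x)$ are independent of the conditioning.

We have $\mathbb E|Q_j|\le(2m/\alpha)(P/d)=w/P$. So $\Pr[|Q_j|>w]\le1/P$ by Markov's inequality.

For $x\in X_j$, the number $|\Lambda_j(x)\cap B_j|$ has mean $P$ and variance at most $P$. By Chebyshev's inequality, $x$ dies in this stage with probability at most $1/P$.

Let $U$ be the number of pairs $(x,y)$ with $x\in X_j$, $y\in\Lambda_j(x)$ and $y$ not $j$-popular. The expected number of clients of $X_j$ whose label is not $j$-popular is at most $UP/d$.

For each such pair, the index $i_j(x)$ selects the edge $xy$ with probability $1/d$. Given this, the expected number of other clients of $X_j$ whose index selects $y$ is at most $\alpha/2$. So with probability at least $1/2$ there are fewer than $\alpha$ of them.

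Assign each client of $X_j$ to its selected server, provided at most $\alpha$ clients of $X_j$ selected that server. This uses only edges of $S$, so the conditional expectation of $\nu$ is at least $U/(2d)$. Hence $UP/d$ is at most $2P$ times that conditional expectation.

Removing the conditioning and summing over $j$ proves the claim. ∎

### 3.4 Few edges of good clients are lost

Fix any outcome in $\mathcal E$. For each $J$, the good clients then lie in at most $w^{|J|}$ different $J$-classes. An edge of $M$ with a good client is forwarded, rejected or buffered. We bound the losses in three parts.

**(a) At most $7m/P$ such edges are rejected.**

Suppose stage $j$ is closed. By Claim 5, the number of good clients that reach it is at most
$$w^{j-1}C_{j-1}=\frac{mC_j}{2Pd}<\frac mP.$$

Suppose stage $j$ is not closed, and fix $J\subseteq\{1,\dots,j-1\}$ with $|J|=s$. The $J$-classes containing good clients have at most $w^sC_s$ members in total. These members have at most $dw^sC_s$ edges accepted in stage $j$.

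By (2), a $J$-key that causes a rejection has true frequency at least $C_{s+1}/2$. The number of such keys belonging to these classes is therefore at most
$$2dw^sC_s/C_{s+1}=m/P.$$
Distinct edges of $M$ have distinct servers, and hence distinct $J$-keys. There are $1+2+4=7$ pairs $(j,J)$, which proves (a).

**(b) At most $48m/P$ such edges are buffered and have a client that is never marked.**

Fix one flush, and let $M'$ be the set of these edges in that buffer. Prune $M'$ as follows. While some $J$-class with $|J|\in\{1,2\}$ contains at least one but fewer than $b/w^{|J|}$ of the remaining clients, delete their edges.

Each class is used at most once. For each of the six sets $J$, at most $w^{|J|}$ classes are used. So at most $6b$ edges are deleted.

Nothing can remain, because a nonempty remainder would be a rich matching with unmarked clients at the end of the flush. Thus $|M'|\le6b$.

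There are at most $\Delta/D=8d/D$ nonempty flushes. The total is at most $48bd/D=48m/P$.

**(c) At most $\nu+m/P$ good clients are marked.**

Let $X'$ attain the minimum in (1). Then
$$|X\setminus X'|\le\nu,\qquad |N_S(X')|\le\nu/\alpha\le m/\alpha.$$
Let $W$ be the set of marked good clients in $X'$. It suffices to show $|W|\le m/P$, and we may assume $W\ne\emptyset$.

Let $z(x)$ be the block of $x$. We check the hypotheses of Lemma 3.

- Each block is matched by edges of $S$, so it contains at most $|N_S(X')|$ clients of $W$. Take $K_0=m/\alpha$.
- By Claim 5, take $K_3=C_3$.
- Let $|J|=s\in\{1,2\}$. Blocks are disjoint and come from rich matchings, so by Claim 5 a $J$-class meets at most $C_sw^s/b$ blocks. The set $W$ meets at most $w^s$ of the $J$-classes. Take $N_s=w^{2s}C_s/b$.

Lemma 3 and (4) give
$$b^5|W|^5\le\Big(\frac m\alpha\Big)^3w^{12}C_1^4C_2C_3^2=\frac{2^{31}P^{50}m^{10}n^7}{\alpha^{22}d^7}.$$
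Substitute $b=mD/(Pd)$, and use $d\ge D$ and $\alpha^{22}\ge2^{44}P^{66}(n/D)^7$. This yields
$$\Big(\frac{|W|}{m}\Big)^5\le\frac{2^{31}P^{55}n^7}{\alpha^{22}d^2D^5}\le\frac{2^{31}P^{55}(n/D)^7}{\alpha^{22}}\le P^{-5},$$
which proves (c).

**Conclusion.** On $\mathcal E$, at most $56m/P+\nu$ edges of $M$ with good clients are not forwarded. Outside $\mathcal E$ we bound the loss by $m$. By Claim 6, the expected loss is at most
$$\frac{3m}{P}+\Big(\frac{3m}{P}+6P\,\mathbb E\nu\Big)+\Big(\frac{56m}{P}+\mathbb E\nu\Big)\le\frac{62m}{P}+7P\,\mathbb E\nu .$$
This proves Lemma 4. ∎

## 4. Proof of Theorem 1

Round $D$ down to a power of two. Let $L=\lceil\log(n+|B|)\rceil$, and let $P$ be the least power of two with $P\ge248L$. Put
$$\alpha=\big\lceil4P^3(n/D)^{7/22}\big\rceil,\qquad\delta=\frac1{16PL}.$$

**A chain.** Fix a power of two $m$. Run independent copies of the procedure of Lemma 4 with $\Delta=2^L,2^{L-1},\dots$, for as long as $\Delta\ge8\max(P,D)$. The first copy reads the input. Each later copy reads the stream forwarded by its predecessor.

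The final stream has client degrees below $8\max(P,D)$, and we store all of it. Let $S$ be the set of all edges stored by the chain. The chain uses $O(nD\log n)$ words.

Let $M$ be a fixed matching of $G$ with client set $X$, where $m/2<|X|\le m$. Condition on the randomness of the copies before a given copy. Then its input and the surviving part of $M$ are fixed, so (3) applies to it. Also, at most $\nu_\alpha(S,X)$ edges of $M$ reach the final stream. There are at most $L$ copies, so monotonicity of $\nu_\alpha$ gives
$$|X|\le\frac{62Lm}{P}+(7PL+1)\,\mathbb E\,\nu_\alpha(S,X).$$
The first term is at most $m/4<|X|/2$. Therefore
$$\mathbb E\,\nu_\alpha(S,X)\ge\delta|X|.\tag{5}$$

**A round.** A round consists of one chain for each $m=1,2,4,\dots,2^{\lceil\log n\rceil}$. Now let $S$ be the union of their stored edges. Then (5) holds for every fixed client set that can be matched in $G$.

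Let $q=\mathrm{opt}(G)$. An optimal semi-matching splits into $q$ matchings. So any $X\subseteq A$ splits into $q$ sets that can each be matched. Combining the partial assignments for these sets gives
$$\mathbb E\,\nu_{q\alpha}(S,X)\ge\delta|X|\qquad\text{for every fixed }X\subseteq A.\tag{6}$$

**The algorithm.** Run $R=\lceil3\delta^{-1}\ln n\rceil=O(\log^3n)$ independent rounds in parallel. Also store the first edge of each client. At the end, output an optimal semi-matching of the stored graph, which can be computed by maximum flow in linear space. The total space is $O(nD\log^5n)$ words.

For the analysis, take the rounds in order. In each round, assign as many of the still unassigned clients as possible, using that round's edges and adding at most $q\alpha$ to each load.

The set of unassigned clients is independent of the current round, so (6) applies. After all rounds, the expected number of unassigned clients is at most $n(1-\delta)^R\le n^{-2}$.

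So with probability at least $1-n^{-2}$, the stored graph has a semi-matching with maximum load at most
$$Rq\alpha=O\big((n/D)^{7/22}\log^6n\big)\cdot\mathrm{opt}(G).\qquad∎$$

**A polynomial-time variant.** Take instead $\alpha=\lceil4P^3(n/D)^{1/3}\rceil$, which Lemma 4 permits. By (4), $C_3\le D<2d$. So stage 3 is always closed and the buffer is never used. The algorithm then runs in polynomial time, with ratio $\tilde O((n/D)^{1/3})$ and space $\tilde O(nD)$.

## 5. Proof of Theorem 2

A bipartite graph is an *$\alpha$-matching contractor* if its edges can be partitioned into matchings $M_1,\dots,M_k$ with the following property. For each $i$, the clients of $M_i$ have at most $|M_i|/\alpha$ neighbours in total through edges outside $M_i$. Let $\mathrm{MC}(n,\alpha)$ be the largest number of edges in such a graph with $n$ clients.

We use the following duality theorem.

**Theorem** ([ABLLW, Theorem 2], in the form stated in [HMT, Section 2.1]). Every graph with $n$ clients has an $\alpha$-sparsifier with $O(\log n)\cdot\mathrm{MC}(n,\alpha/2)$ edges.

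Our contribution is the following bound.

**Proposition 7.** For $\alpha\ge1$,
$$\mathrm{MC}(n,\alpha)\le\max\{\,n\log n,\ n^2(4/\alpha)^{1/\kappa}\,\}.$$

In particular, $\mathrm{MC}(n,4(n/D)^\kappa)\le\max\{n\log n,\,nD\}$. Together with the duality theorem, this proves Theorem 2. To prove the proposition we need an inequality for arrays.

**Lemma 8.** Let $f:\mathbb Z_{\ge0}^2\to\mathbb R$ be bounded and convex in each variable separately. Suppose that
$$f(s+1,t)+f(s,t+1)\le f(s,t)\qquad\text{for all }s,t\ge0.\tag{7}$$
Then $f(1,1)\le\kappa f(0,0)$.

*Proof.* Averaging $f$ with its transpose preserves the hypotheses and the values $f(0,0)$ and $f(1,1)$. So assume $f$ is symmetric.

Put $a_s=f(s,0)$ and, for $s\ge1$, $p_s=f(s,s-1)$. By symmetry, $f(s,s+1)=p_{s+1}$. For $t\le s-1$, convexity gives
$$f(s,t)\ge p_s+\tfrac12(s-1-t)(p_s-p_{s+1}).$$
Let $s\ge2$. Apply this with $t=0$ and $t=1$, and note that $f(s,1)\le a_s-a_{s+1}$ by (7). We obtain
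$$2a_s\ge(s+1)p_s-(s-1)p_{s+1},\tag{8}$$
$$2(a_s-a_{s+1})\ge s\,p_s-(s-2)p_{s+1}.\tag{9}$$

For $s\ge1$ define
$$\lambda_s=\int_0^1u^{s-1}(1-u)^2e^{-u}\,du.$$
This sequence is positive, decreasing and $O(s^{-3})$. Direct integration gives $\lambda_1=1-2/e$ and $\lambda_2=3-8/e$. For $s\ge2$, integrating the derivative of $u^{s-1}(1-u)^3e^{-u}$ over $[0,1]$ gives
$$(s-1)\lambda_{s-1}-(s+3)\lambda_s+\lambda_{s+1}=0.$$
Set $\mu_s=(s+1)\lambda_{s-1}-\lambda_s$. The recurrence says that $\mu_{s+1}=(s-1)\lambda_{s-1}-\lambda_s$.

Multiply (8) by $\lambda_{s-1}-\lambda_s$, multiply (9) by $\lambda_s$, and add:
$$2\lambda_{s-1}a_s-2\lambda_sa_{s+1}\ge\mu_sp_s-\mu_{s+1}p_{s+1}.$$
Sum over $s\ge2$. Both sides telescope. The terms at infinity vanish, because $f$ is bounded and $\lambda_s,\mu_s\to0$. Hence $2\lambda_1a_2\ge\mu_2p_2$. Since $\mu_2=2/e$, this says $p_2\le(e-2)a_2$.

By convexity and (7),
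$$2f(1,1)\le a_1+p_2\le a_1+(e-2)\big(a_1-f(1,1)\big).$$
So $f(1,1)\le(1-1/e)a_1$. Finally, $2a_1\le a_0$ by (7) and symmetry. ∎

*Proof of Proposition 7.* Consider an $\alpha$-matching contractor with $|E|>n\log n$. Some client has at least two edges, so $1\le|M_i|/\alpha$ for some $i$. Thus $\alpha\le n$.

Choose a client $\xi$ with probability proportional to its degree. Given $\xi$, choose independent uniform incident edges $\eta_1,\eta_2,\dots$. Each $\eta_i$ is uniform on $E$. Let $Y_i$ be its server and $Z_i$ the index of its matching.

Any two of $\xi,Y_i,Z_i$ determine $\eta_i$. Therefore
$$\gamma:=H(\eta_i\mid\xi)=H(Y_i\mid\xi)=H(Z_i\mid\xi)=\log|E|-H(\xi).$$
Define the bounded array
$$f(s,t)=H(\xi\mid Y_1,\dots,Y_s,Z_{s+1},\dots,Z_{s+t})-\gamma.$$
By exchangeability, any $s+t$ distinct indices give the same value.

*The hypotheses of Lemma 8 hold.* Let $V$ denote the conditioning variables in $f(s,t)$. Let $\eta,Y,Z$ belong to a fresh index, so that they are independent of $V$ given $\xi$. Then
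$$f(s,t)-f(s+1,t)=H(Y\mid V)-\gamma,\qquad f(s,t)-f(s,t+1)=H(Z\mid V)-\gamma.$$
Further conditioning can only decrease these differences, so $f$ is convex in each variable. The sum of the two differences is at least
$$H(Y,Z\mid V)-2\gamma=H(\eta\mid V)-2\gamma=H(\xi\mid V)-\gamma=f(s,t).$$
This is (7).

*The value $f(0,0)$.* We have
$$f(0,0)=2H(\xi)-\log|E|\le\log(n^2/|E|).$$

*The value $f(1,1)$.* Let $\rho=\Pr[\eta_1=\eta_2]$. Then $\rho\le n/|E|<1/\log n$, and so $\rho\log\alpha\le1$.

Given $Z_2=i$, the client $\xi$ is uniform on the clients of $M_i$. Hence $H(\xi\mid Z_2)=\mathbb E\log|M_{Z_2}|$.

If $Z_2=i$ and $\eta_1\ne\eta_2$, then $\eta_1\notin M_i$, so $Y_1$ has at most $|M_i|/\alpha$ possible values. If $Z_2=i$ and $\eta_1=\eta_2$, it has at most $|M_i|$ possible values. Revealing whether $\eta_1=\eta_2$ costs at most one bit. Thus
$$H(Y_1\mid Z_2)\le1+H(\xi\mid Z_2)-(1-\rho)\log\alpha\le H(\xi\mid Z_2)-\log(\alpha/4).$$
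It follows that
$$f(1,1)=H(\xi,Y_1\mid Z_2)-H(Y_1\mid Z_2)-\gamma=H(\xi\mid Z_2)-H(Y_1\mid Z_2)\ge\log(\alpha/4).$$

Lemma 8 now gives $\alpha/4\le(n^2/|E|)^\kappa$, that is, $|E|\le n^2(4/\alpha)^{1/\kappa}$. ∎

## References

- **[ABKL]** S. Assadi, S. Behnezhad, S. Khanna, H. Li. On regularity lemma and barriers in streaming and dynamic matching. STOC 2023.
- **[ABLLW]** S. Assadi, A. Bernstein, Z. Langley, L. C. Lau, R. Wang. Streaming and communication complexity of load-balancing via matching contractors. SODA 2025. arXiv:2410.16094.
- **[B]** A. Z. Broder. On the resemblance and containment of documents. Compression and Complexity of Sequences, 1997.
- **[H]** T. S. Han. Nonnegative entropy measures of multivariate symmetric correlations. *Information and Control* 36, 1978.
- **[HMT]** G. Hoppenworth, S. Mahabadi, J. Tarnawski. Improved sparsification for load balancing. arXiv:2611.39329, 2026.
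- **[KR]** C. Konrad, A. Rosén. Approximating semi-matchings in streaming and in two-party communication. ICALP 2013. arXiv:1304.6906.
- **[MG]** J. Misra, D. Gries. Finding repeated elements. *Science of Computer Programming* 2, 1982.
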